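\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bigO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

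\title{Complete asymptotics of Hankel determinants with a one-cut regular potential and arbitrary Fisher-Hartwig singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the complete asymptotic expansion of large Hankel determinants with a one-cut regular potential and any number of Fisher-Hartwig singularities. It is a sum over all integer shifts of the jump parameters, of the form conjectured by Kozlowski for Toeplitz determinants. It holds for all complex jump parameters and for smooth potentials, and it is uniform as the singularities approach each other or the edges, down to the microscopic scale. In particular, a theorem of Charlier extends from $|\Re\beta_j|<\frac14$ to $|\Re\beta_j|<\frac12$ with the optimal error term, and a Basor-Tracy formula holds at $|\Re\beta_j|=\frac12$.
\end{abstract}

\section{Introduction and main results}

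This paper concerns the behaviour as $n\to\infty$ of the Hankel determinant
\begin{equation}\label{heine}
D_n(\alpha,\beta)=D_n[w]=\det\Big(\int_\R x^{i+j}w(x)dx\Big)_{i,j=0}^{n-1}
=\frac1{n!}\int_{\R^n}\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^nw(x_i)dx_i,
\end{equation}
with the weight
\begin{equation}\label{weight}
w=e^{-nV+W}\omega,\qquad \log\omega(x)=\sum_{j=1}^m\big(\alpha_j\log|x-t_j|+i\pi\beta_j\sgn(t_j-x)\big).
\end{equation}
Here $m\ge0$, $-1=t_0<t_1<\dots<t_m<t_{m+1}=1$, $\Re\alpha_j>-1$ and $\beta_j\in\C$. The weight has a Fisher-Hartwig (FH) singularity at $t_j$, of root type through $\alpha_j$ and of jump type through $\beta_j$. Shifting $\beta$ by an integer vector changes at most the sign:
\begin{equation}\label{periodic}
D_n(\alpha,\beta+k)=\varepsilon_kD_n(\alpha,\beta),\qquad \varepsilon_k=(-1)^{n(k_1+\dots+k_m)},\qquad k\in\Z^m.
\end{equation}

For a random Hermitian matrix with law proportional to $e^{-n\Tr V(M)}dM$, these determinants give the joint moments of the characteristic polynomial. For $\alpha=0$, $W=0$ and real $\beta$, they give the joint characteristic function of the numbers of eigenvalues below $t_1,\dots,t_m$. Fourier inversion of this function involves a whole period in each $\beta_j$.

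We call $V:\R\to\R$ \emph{smooth one-cut regular} if the following conditions hold.
\begin{enumerate}
\item $V$ is continuous on $\R$ and $C^\infty$ near $[-1,1]$, and $V(x)/\log|x|\to+\infty$ as $|x|\to\infty$.
\item The equilibrium measure of $V$ is $\rho(x)dx=\psi(x)\sqrt{1-x^2}\,dx$ on $[-1,1]$, with $\psi$ continuous and positive on $[-1,1]$.
\item The Euler-Lagrange inequality
\begin{equation}\label{EL}
2\int_{-1}^1\log|x-s|\rho(s)ds\le V(x)-\ell,
\end{equation}
which is an equality on $[-1,1]$, is strict for $|x|>1$.
\end{enumerate}

We need some notation to describe the known leading term. Set
\[
\widetilde f(z)=\frac1{2\pi}\int_{-1}^1\frac{f(z)-f(x)}{z-x}\frac{dx}{\sqrt{1-x^2}},\qquad
T(x,t)=\frac{|x-t|}{1-xt+\sqrt{(1-x^2)(1-t^2)}},
\]
\[
T_{jl}=T(t_j,t_l)\ \ (j\ne l),\qquad T_{jj}=\frac1{4\pi n\rho(t_j)(1-t_j^2)},\qquad
\cQ(\beta)=-\sum_{j,l=1}^m\beta_j\beta_l\log T_{jl},
\]
and let $\mathcal A=\sum_j\alpha_j$, $\mathcal A_j=\sum_{l<j}\alpha_l-\sum_{l>j}\alpha_l$. With $\zeta_R$ the Riemann zeta function, define $\cF_n=\cF_n(\alpha,\beta)$ by
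\begin{align}
\log\cF_n={}&-n^2\Big(\log2+\frac34+\frac12\int_{-1}^1(V-2x^2)\Big(\frac2\pi+\psi\Big)\sqrt{1-x^2}\,dx\Big)\notag\\
&+n\Big(\log2\pi+\int_{-1}^1(W+\log\omega)\rho\,dx\Big)-\frac{\log n}{12}+\zeta_R'(-1)-\frac1{24}\log\frac{\pi^2\psi(1)\psi(-1)}4\notag\\
&+\frac1{2\pi}\int_{-1}^1\Big(W'\widetilde W\sqrt{1-x^2}+\frac{\mathcal AW}{\sqrt{1-x^2}}\Big)dx-\sum_{j<l}\frac{\alpha_j\alpha_l}2\log(2|t_j-t_l|)\notag\\
&+\sum_j\Big(\frac{\alpha_j^2}4\log(\pi n\rho(t_j))-\frac{\alpha_j}2W(t_j)\Big)\notag\\
&+i\sum_j\beta_j\Big(\mathcal A\arcsin t_j-\frac\pi2\mathcal A_j-2\sqrt{1-t_j^2}\,\widetilde W(t_j)\Big)-\cQ(\beta).\label{defF}
\end{align}
Finally, with $G$ the Barnes function and $\theta_{j,\pm}=\frac{\alpha_j}2\pm\beta_j$, let
\[
\cE_n(\alpha,\beta)=\cG(\alpha,\beta)\cF_n(\alpha,\beta),\qquad \cG(\alpha,\beta)=\prod_{j=1}^m\frac{G(1+\theta_{j,+})G(1+\theta_{j,-})}{G(1+\alpha_j)}.
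\]
After its terms are regrouped with the help of \eqref{EL}, the main result of \cite{Ch} reads as follows.

\begin{theorem}[Charlier {\cite[Theorem 1.1]{Ch}}]\label{thm:Ch}
Let $V$ be one-cut regular and real analytic on $\R$. Let $W:\R\to\R$ be locally H\"older continuous, analytic near $[-1,1]$, and $\bigO(V)$ at infinity. If the $t_j$ are fixed and $\beta_{\max}:=\max_j|\Re\beta_j|<\frac14$, then
\[
D_n(\alpha,\beta)=\cE_n(\alpha,\beta)\big(1+\bigO(n^{-1+4\beta_{\max}}\log n)\big).
\]
\end{theorem}

We now review related work. Without singularities, expansions to all orders were proved for analytic potentials in \cite{EM,BG}. Theorem \ref{thm:Ch} was preceded by \cite{Kr,BWW} for root singularities and by \cite{IK} for a single jump. Charlier and Gharakhloo \cite{CG} extended it to potentials with hard edges, under the same restriction on $\beta$. Charlier, Fahs, Webb and Wong \cite{CFWW} found the leading term for analytic multi-cut potentials and positive weights. For the weight $\sqrt{1-x^2}$ with one jump and $|\Re\beta|<\frac12$, Tierz \cite{Ti} recently computed the first oscillating correction.

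Singularities that move with $n$ have been treated in special configurations: two merging roots \cite{CF}, two merging jumps of a positive weight \cite{CFLW}, and one singularity near an edge \cite{WXZ,CFLW}. Keles \cite{Ke} obtained the leading term for any number of bulk singularities at distances at least $n^{-1+\epsilon}$, for Gaussian $V$, smooth $W$, $\alpha_j\ge0$ and $\Re\beta_j=0$. For positive Toeplitz symbols, Fahs \cite{Fa} proved uniform asymptotics up to a bounded factor.

No formula with a single term $\cE_n$ can hold for all $\beta$, because of \eqref{periodic}. For Toeplitz determinants, Basor and Tracy \cite{BT} conjectured that the leading order is the sum over the dominant integer shifts of $\beta$, and Deift, Its and Krasovsky \cite{DIK} proved this. Kozlowski \cite{Ko} (see also \cite{KKMST}) conjectured much more: the \emph{whole} asymptotic series should arise by summing its non-oscillating part over all shifts. For the sine kernel determinant, Ivanov, Abanov and Cheianov \cite{IAC} checked this to fifteenth order.

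We prove the corresponding statement for \eqref{heine}, uniformly in the positions of the singularities. The large parameter is
\[
\lambda=n\min_{0\le j\le m}\int_{t_j}^{t_{j+1}}\rho(x)dx,
\]
the least equilibrium number of eigenvalues between two consecutive points $t_j$. Thus $\lambda\to\infty$ means that the singularities are many eigenvalue spacings away from each other and from the edges.

\begin{theorem}\label{thm:main}
Let $V$ be smooth one-cut regular. Let $W:\R\to\C$ be continuous, $C^\infty$ near $[-1,1]$, and $\bigO(V)$ at infinity. There are polynomials $P_0=1,P_1,P_2,\dots$ in $(\alpha,\beta)$, depending on $V,W,t_1,\dots,t_m$ but not on $n$, with the following property. Fix a compact subset of $\{\Re\alpha_j>-1\}\times\C^m$ and an integer $r\ge1$. Then for every sufficiently large fixed $K$, as $\lambda\to\infty$,
\begin{equation}\label{main}
D_n(\alpha,\beta)=\sum_{\substack{k\in\Z^m\\|k|\le K}}\varepsilon_k\,\cE_n(\alpha,\beta+k)\sum_{d=0}^{r-1}\frac{P_d(\alpha,\beta+k)}{n^d}
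+\bigO\Big(\lambda^{-r}\max_{|k|\le K}|\cF_n(\alpha,\beta+k)|\Big),
\end{equation}
and $n^{-d}P_d=\bigO(\lambda^{-d})$ for each $d$. These estimates are uniform in $n$, in $t_1,\dots,t_m$, and for $(\alpha,\beta)$ in the compact set.
\end{theorem}

To compare the terms of \eqref{main}, put
\[
X_j=(-1)^n\exp(\partial_{\beta_j}\log\cF_n),\qquad X^k=\prod_jX_j^{k_j},\qquad \gamma_{j,\pm}=\frac{\Gamma(1+\theta_{j,\pm})}{\Gamma(\theta_{j,\mp})}.
\]
Since \eqref{defF} is quadratic in $\beta$, for bounded $k\in\Z^m$ we have
\begin{equation}\label{shift}
\varepsilon_k\frac{\cF_n(\alpha,\beta+k)}{\cF_n(\alpha,\beta)}=X^ke^{-\cQ(k)},\qquad |X^k|e^{-\cQ(k)}\asymp e^{\cQ(\Re\beta)-\cQ(\Re\beta+k)}.
\end{equation}

\begin{corollary}\label{cor}
Let $V$ and $W$ be as in Theorem \ref{thm:main}, and let $\alpha,\beta$ be fixed.
\begin{itemize}
\item[(a)] If the $t_j$ are fixed and $\beta_{\max}<\frac12$, then
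\[
\frac{D_n}{\cE_n}=1+\sum_{j=1}^m\frac{\gamma_{j,+}X_j+\gamma_{j,-}X_j^{-1}}{4\pi n\rho(t_j)(1-t_j^2)}+\frac{P_1}n+\bigO(n^{-2+4\beta_{\max}})=1+\bigO(n^{-1+2\beta_{\max}}).
\]
\item[(b)] If the $t_j$ are fixed and $\beta\in\C^m$ is arbitrary, then
\[
D_n(\alpha,\beta)=\sum_k\varepsilon_k\,\cE_n(\alpha,\beta+k)\big(1+\bigO(n^{-1+2\beta_*})\big).
\]
The sum is over the $k\in\Z^m$ with $|\Re\beta_j+k_j|\le\frac12$ for all $j$. The number $\beta_*$ is the largest of the distances $\operatorname{dist}(\Re\beta_j,\Z)$ that are less than $\frac12$, and is $0$ if there are none.
\item[(c)] If $\Re\beta=0$, then $D_n=\cE_n\,(1+\bigO(\lambda^{-1}))$ as $\lambda\to\infty$, uniformly in $t_1,\dots,t_m$.
\end{itemize}
\end{corollary}

\begin{remark}
In (a) we have $|X_j|\asymp n^{-2\Re\beta_j}$. So the error $n^{-1+2\beta_{\max}}$ is attained whenever $\beta_{\max}>0$ is reached at a single $j$ and $\alpha_j\ne\pm2\beta_j$. The condition $\lambda\to\infty$ is also the natural limit: for bounded $\lambda$, Painlev\'e transcendents enter the leading term \cite{CF,WXZ}.
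\end{remark}

\begin{remark}
For merging singularities the shifts matter even when $\beta_{\max}<\frac14$. Take three bulk points at mutual distances of order $n^{-\kappa}$, with $\alpha_j=0$ and $\beta_j=\frac15$. By \eqref{shift}, $|\cE_n(\alpha,\beta-e_j)/\cE_n(\alpha,\beta)|\asymp n^{(4\kappa-3)/5}$, which is large for $\frac34<\kappa<1$.
\end{remark}

\begin{remark}
The error in \eqref{main} is measured by $\cF_n$ because, for merging singularities, $\cG$ can vanish at the dominant shift. If $\lambda\ge n^\epsilon$ this makes no difference, since $r$ is arbitrary. We do not treat several cuts, hard edges, or Toeplitz determinants.
\end{remark}

\subsection{Outline}
In Section \ref{sec:OP} we replace $V$ and $W$ by analytic approximations. Section \ref{sec:SD} sets up the Deift-Zhou analysis of the Riemann-Hilbert (RH) problem with the parametrices of \cite{Ch}, which we use in long thin domains instead of disks. In Section \ref{sec:tau} we build a Fredholm determinant $\tau$ from them and expand it. The definition of $\tau$, the formula for its derivative and its expansion in minors follow the theory of Widom constants \cite{Wi} developed by Gavrylenko and Lisovyy \cite{GL} and by Cafasso, Gavrylenko and Lisovyy \cite{CGL}.

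In Sections \ref{sec:diff} and \ref{sec:int} we show that $D_n=c_n\cE_n\tau$ up to a negligible error, with $c_n$ independent of $\alpha,\beta,W$. We do this first for positive weights, using Theorem \ref{thm:Ch} to identify the constants of integration. The error is so small that the two-constants theorem carries the identity over to complex parameters. In Section \ref{sec:per} we compare the resulting expansions at $\beta$ and $\beta+k$, which gives the periodic structure.

Throughout, $j,l\in\{1,\dots,m\}$ and $a,b\in\{0,\dots,m+1\}$. The indices $0$ and $m+1$ are called edges. We put $T_{ab}=1$ if $a$ or $b$ is an edge, and $X_a=1$ if $a$ is an edge. The Pauli matrices are $\sigma_2=\sm0{-i}i0$ and $\sigma_3=\sm100{-1}$.

\section{Orthogonal polynomials and a Riemann-Hilbert problem}\label{sec:OP}

The classical inversion of the equality in \eqref{EL} gives $\psi=\widetilde{V'}/\pi$ and
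\begin{equation}\label{endpoint}
\int_{-1}^1\frac{V'(x)dx}{\sqrt{1-x^2}}=0,\qquad\int_{-1}^1\frac{xV'(x)dx}{\sqrt{1-x^2}}=2\pi.
\end{equation}
Conversely, if a smooth $V$ satisfies \eqref{endpoint}, then this $\psi$ defines a density $\rho$ of mass one with equality in \eqref{EL} on $[-1,1]$ for some $\ell$. Choose $\eta>0$ such that $V,W$ are smooth near $J=[-1-\eta,1+\eta]$ and $\psi>0$ on $J$.

We call a pair $(V,W)$, possibly depending on $n$, \emph{admissible} if:
\begin{itemize}
\item both functions are analytic on $\mathcal U=\{|\Re z|\le1+\eta,\ |\Im z|\le n^{-1/4}\}$, and each derivative of order $\ge0$ is bounded there independently of $n$;
\item $V$ is real on $J$ and satisfies \eqref{endpoint}, and $\psi\ge c>0$ on $J$.
\end{itemize}
The weight of an admissible pair is \eqref{weight} on $J$ and zero elsewhere.

For $V,W$ as in Theorem \ref{thm:main} there is an admissible pair $(V^\sharp,W^\sharp)$ with
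\begin{equation}\label{approx}
V^\sharp-V=\bigO(n^{-\infty}),\qquad W^\sharp-W=\bigO(n^{-\infty})\qquad\text{in every }C^s(J).
\end{equation}
To get it, multiply $V$ and $W$ by a cutoff equal to $1$ near $J$, and convolve with $n^{1/4}f(n^{1/4}x)$, where $f$ is real and $\hat f\in C_c^\infty$ equals $1$ near $0$. Then restore \eqref{endpoint} by adding a quadratic polynomial with coefficients $\bigO(n^{-\infty})$ to the potential.

\emph{Until the end of Section \ref{sec:int}, unless stated otherwise, $(V,W)$ is admissible, $\lambda$ is large, and $(\alpha,\beta)$ lies in a compact subset of the connected open set}
\[
\mathcal P=\{(\alpha,\beta):\Re\alpha_j>-1,\ \theta_{j,\pm}\ne-1,-2,\dots\}.
\]
The constants $c,C$ depend only on $m$, this compact set and the admissibility bounds. Note that $\lambda\le n$.

We say that the weight is \emph{positive} if $\alpha\in\R^m$, $\beta\in i\R^m$ and $W$ is real on $J$. The orthonormal polynomials $p_i$ then exist, and so does the matrix $Y$ of Fokas, Its and Kitaev \cite{FIK}. Its first column consists of multiples of $p_n$ and $p_{n-1}$, and its second column of their Cauchy transforms against $w$. It is analytic off $J$, has determinant $1$, and satisfies
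\[
Y_+=Y_-\sm1w01\ \text{ on }J,\qquad Y(z)=(I+\bigO(z^{-1}))z^{n\sigma_3}\ \text{ as }z\to\infty.
\]
By the Christoffel-Darboux formula, $\mathcal K_n:=\sum_{i<n}p_i^2=\frac1{2\pi i}[Y^{-1}Y']_{21}$. Since $D_n[w+v]/D_n[w]=\det(\delta_{ij}+\int p_ip_jv)$, we have
\begin{equation}\label{basic}
\partial\log D_n[w]=\int\mathcal K_n\,\partial w\,dx,\qquad D_n[w+v]\le D_n[w]\exp\int\mathcal K_nv\,dx\quad(v\ge0),
\end{equation}
where $\partial$ is the derivative in any parameter of $w$.

\section{Steepest descent analysis}\label{sec:SD}

\subsection{Equilibrium measure and local coordinates}
Continue $\rho$ analytically from $(-1,1)$ and let $\chi_a(z)=2\pi n\int_{t_a}^z\rho(s)ds$. On $\mathcal U_0=\mathcal U\cap\{|\Re z|\le1\}$ we have $|\arg\rho|\le\pi/3$. Integration along a segment therefore gives
\begin{equation}\label{bilip}
|\chi_a(z)-\chi_a(\tilde z)|\asymp n|z-\tilde z|\big(|1-z^2|+|z-\tilde z|\big)^{1/2},\qquad z,\tilde z\in\mathcal U_0.
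\end{equation}
The local coordinate at $t_j$ is $\zeta_j=\chi_j$. At an edge it is the conformal map $\zeta_a$ with $\chi_a=\pm\frac{4i}3\zeta_a^{3/2}$ which is positive on the real line outside $[-1,1]$. Let $Z_a$ be the inverse of $\zeta_a$ and $\varrho_a=|Z_a'(0)|$. Thus $\varrho_j=1/(2\pi n\rho(t_j))$, and $\varrho_a\asymp n^{-2/3}$ at the edges.

Let $\delta_a=\min_{b\ne a}|t_a-t_b|$. By \eqref{bilip}, $n\rho(t_j)\delta_j\ge c\lambda$, and $n\delta_a^{3/2}\ge c\lambda$ at the edges. Also $T_{jb}\ge\delta_j/(4(1-t_j^2))$ for $b\ne j$. Hence, whenever $\lambda\ge1$,
\begin{equation}\label{sep}
\varrho_a\le C\lambda^{-2/3}\delta_a,\qquad T_{jj}\le C\lambda^{-1}T_{jb}\quad(b\ne j).
\end{equation}

Put $L=n^{1/2}$. We use the following neighbourhoods of $t_a$:
\[
\cD_a^s=\{|\Re\chi_a|<s,\ |\Im\chi_a|<sL\}\quad(0<s\le3),\qquad\cW_a=\{|\Re\chi_a|<\lambda^{1/2},\ |\Im\chi_a|<4L\}.
\]
We identify them with their images in the $\zeta_a$-plane, which are rectangles for $a=j$ and three-armed stars at the edges. The sets $\cW_a$ are disjoint, lie within distance $\bigO(n^{-1/3})$ of $t_a$, and contain both $\cD_a^3$ and $\{|\zeta_a|\le\lambda^{1/4}\}$. Moreover $\cW_j\subset\mathcal U_0$. Let $\Sigma=\bigcup_a\partial\cD_a^2$, oriented counterclockwise.

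All our contours consist of a bounded number of Lipschitz arcs with bounded constants. Their Cauchy operators are therefore uniformly bounded on $L^2$.

\subsection{Opening of the lenses and global parametrix}
The curves $\Re\zeta_j=0$ cut the rectangle $\Omega=\{|\Re z|<1+\frac\eta2,\ |\Im z|<\frac12n^{-1/4}\}$ into regions $\Omega_0,\dots,\Omega_m$, with $\Omega_a\supset(t_a,t_{a+1})$. Let $\mathcal C=\bigcup_a\partial\Omega_a$. In $\Omega_a$, let $\varphi$ be the continuation of $\frac12\log w$ from $(t_a,t_{a+1})$. Outside $\Omega$, let $\varphi=0$.

We open a lens around each $(t_a,t_{a+1})$. Its boundary leaves $t_j$ along the diagonals of the $\zeta_j$-plane and then follows $|\Re\zeta_j|=\frac14$. It leaves an edge along $\arg\zeta=\pm\frac{2\pi}3$. It is closed by arcs of $|\Im\chi_0|=3L$. Let $\mathcal L=\sm10{\mp1}1$ in the upper and lower halves of the lenses respectively, and $\mathcal L=I$ elsewhere. Define
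\[
g(z)=\int_{-1}^1\log(z-x)\rho(x)dx,\qquad h(z)=n\Big(g(z)+\frac\ell2\Big)-\frac{\sqrt{z^2-1}}{2\pi}\int_{-1}^1\frac{W(x)+\log\omega(x)}{\sqrt{1-x^2}}\frac{dx}{z-x},
\]
and $h_\infty=\lim_{z\to\infty}(h(z)-n\log z)$. For a positive weight we set
\[
S=e^{h_\infty\sigma_3}Ye^{\varphi\sigma_3}\mathcal L.
\]
Inside each $\Omega_a$, with contours oriented from left to right, the jumps of $S$ are $\sm01{-1}0$ on $(-1,1)$, $\sm1011$ on the lens boundaries, and $\sm1101$ on the rest of the real line.

The global parametrix, defined for all parameters, is
\[
S^\infty=Ne^{(h+\varphi)\sigma_3},\qquad N(z)=\Big(\frac{z-1}{z+1}\Big)^{\sigma_2/4}.
\]
The formulas for the Szeg\H o functions in \cite[Section 4.4]{Ch} show that for $z\in\Omega_a$ and $\pm\Im z>0$,
\begin{equation}\label{phi}
\begin{gathered}
h+\varphi=\pm\big(-\tfrac i2\chi_{m+1}+\phi\big),\\
\phi(z)=i\sqrt{1-z^2}\,\widetilde W(z)+\frac{i\mathcal A}2\arccos z-\frac{i\pi}2\sum_{l>a}\alpha_l-\sum_l\beta_l\log T(z,t_l),
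\end{gathered}
\end{equation}
where all functions are continued from $(t_a,t_{a+1})$. In particular, $S^\infty$ has the same jumps as $S$ on $(-1,1)$ and on $\mathcal C$.

\subsection{Local parametrices}
The Appendix lists model solutions $\Phi_a(\zeta_a)$, their leading terms $\Phi_a^\infty(\zeta_a)$, and the matching matrices $\Psi_a=\Phi_a(\Phi_a^\infty)^{-1}$. In $\cD_a^2$, $\Phi_a$ has the jumps of $S$. The matrix
\[
E_a=S^\infty(\Phi_a^\infty)^{-1}
\]
has no jumps and a removable singularity at $t_a$. So it is analytic in $\cW_a$, with determinant $1$. With $\Theta$ and $N_0$ as in the Appendix, for $\Im z>0$ we have
\begin{equation}\label{E}
E_j=Ne^{u_j\sigma_3},\qquad E_{m+1}=Ne^{\phi\sigma_3}N_0^{-1}\zeta_{m+1}^{\sigma_3/4},\qquad E_0=(-1)^nNe^{\phi\sigma_3}N_0\zeta_0^{\sigma_3/4},
\end{equation}
where $u_j=-\frac i2\chi_{m+1}+\phi-\Theta(\zeta_j)$. Explicitly, taking the sign $\pm$ to the right and left of $t_j$,
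\begin{multline}\label{u}
u_j(z)=i\pi n\int_{t_j}^1\rho\,dx+i\sqrt{1-z^2}\,\widetilde W(z)-\frac{i\mathcal A}2\arcsin z+\frac{i\pi}4\mathcal A_j\\
-\sum_{l\ne j}\beta_l\log T(z,t_l)-\beta_j\log\frac{T(z,t_j)}{\pm\zeta_j(z)}.
\end{multline}
This function is analytic in $\cW_j$, and comparison with \eqref{defF} gives $e^{-2u_j(t_j)}=X_j$.

The jumps of $\Psi_a$ extend to infinity. We cut them off at an exponentially small cost.

\begin{lemma}\label{lem:trunc}
There is a matrix $\widehat\Psi_a$ of determinant $1$, analytic in $(\alpha,\beta)$ and in $\zeta$ outside $\overline{\cD_a^{3/4}}$, such that $\widehat\Psi_a-\Psi_a=\bigO(e^{-L/3})$ there. Outside $\overline{\cD_a^1}$,
\[
\widehat\Psi_a(\zeta)=I+\int\frac{d\mathfrak m_a(s)}{\zeta-s},\qquad\operatorname{supp}\mathfrak m_a\subset\overline{\cD_a^1},\qquad\int e^{|\chi_a|/4}d|\mathfrak m_a|\le C,
\]
for a matrix measure $\mathfrak m_a$. Each Laurent coefficient of $\widehat\Psi_a$ is within $\bigO(e^{-cL})$ of the corresponding coefficient in the asymptotic series of $\Psi_a$.
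\end{lemma}

\begin{proof}
For $|\zeta|\ge c$, the additive jump of $\Psi_a$ is analytic and $\bigO(|\zeta|^Ce^{-|\chi_a|})$. Subtract from $\Psi_a$ the Cauchy integral of this jump over $|\Im\chi_a|>L/2$, and divide the result by the square root of its determinant. This defines $\widehat\Psi_a$.

Now apply Cauchy's formula on $\partial\cD_a^1$ to $\widehat\Psi_a=\Psi_a+(\widehat\Psi_a-\Psi_a)$. The second term contributes a measure of mass $\bigO(Le^{-L/3})$. In the first term, collapse the contour onto $|\chi_a|=\frac12$ and the jump curves. This gives $\mathfrak m_a$. The same collapse with untruncated curves represents $\Psi_a$, and the moments of that measure are the asymptotic coefficients of $\Psi_a$.
\end{proof}

\section{A Fredholm determinant}\label{sec:tau}

We regard elements of $L^2(\Sigma;\C^2)$ as half-densities $f\sqrt{dz}$, so that they can also be written in the coordinates $\zeta_a$. Let $\mathcal H_+$ be the subspace of boundary values of functions analytic in $\bigcup_a\cD_a^2$. It is the range of two Cauchy projections: $\sC$, taken in the variable $z$, and $\Pi$, taken in the variable $\zeta_a$ on each component separately. Write $E,\widehat\Psi$ for the functions equal to $E_a,\widehat\Psi_a$ on the $a$-th component, and set
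\[
\sA=\widehat\Psi^{-1}\Pi\widehat\Psi-\Pi,\qquad\sB=\Pi-E^{-1}\sC E.
\]
In the coordinates $\zeta_a$, these operators have the analytic kernels $-A/(2\pi i)$ and $-B/(2\pi i)$, where
\[
A_{ab}(x,y)=\delta_{ab}\frac{\widehat\Psi_a(x)^{-1}\widehat\Psi_a(y)-I}{x-y},\qquad
B_{ab}(x,y)=\frac{E_a(x)^{-1}E_b(y)\sqrt{Z_a'(x)}\sqrt{Z_b'(y)}}{Z_b(y)-Z_a(x)}-\frac{\delta_{ab}I}{y-x}.
\]
So they are of trace class. They satisfy $\sA=(1-\Pi)\sA\Pi$ and $\sB=\Pi\sB(1-\Pi)$. We define
\[
\tau=\det(1+\sA+\sB)=\det(1-\sA\sB).
\]

\subsection{Bounds on the kernel}
Let $B^\circ$ be the kernel $B$ with the constants $u_j(t_j)$ and the sign $(-1)^n$ removed from \eqref{E}. Up to irrelevant signs,
\begin{equation}\label{conj}
B_{ab}=X_a^{\sigma_3/2}B^\circ_{ab}X_b^{-\sigma_3/2}.
\end{equation}
We write $f\preceq g$ if $|f|\le C(\lambda+|x|+|y|)^C|g|$, and $f\approx g$ if $f\preceq g\preceq f$.

\begin{lemma}\label{lem:B}
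\begin{itemize}
\item[(a)] On $\cW_a\times\cW_b$, the off-diagonal entries of $B^\circ_{ab}$ are $\preceq\sqrt{T_{aa}T_{bb}}$, and its diagonal entries are $\preceq\sqrt{T_{aa}T_{bb}}/T_{ab}$. In particular $B^\circ\preceq1$.
\item[(b)] For given $V,W,t$, the coefficient of $x^py^q$ in an entry of $B^\circ_{ab}$ is $n^{-e-e'}$ times a polynomial in $(\alpha,\beta)$ independent of $n$. This coefficient is $\bigO(\lambda^{-e-e'})$. Here $e=p+\frac12$ if $a$ is not an edge; at an edge, $e=\frac23(p+\frac12)\pm\frac16$ for the first and second row. The exponent $e'$ is defined in the same way from $b$ and $q$, with $\mp\frac16$ for the first and second column.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $z=Z_a(x)$ and $\tilde z=Z_b(y)$. The estimates below hold in slightly larger domains. By the maximum principle we may therefore assume that $|x|,|y|\ge1$, and that $|x-y|\succeq1$ if $a=b$.

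By \eqref{bilip}, $n|1-z|^{3/2}\asymp|\chi_{m+1}(t_j)+x|$ on $\cW_j$, and similarly for $1+z$. Hence $1\pm z\approx1\pm t_j$ on $\cW_j$. At an edge, $1-z^2\approx\varrho_a$. With $\vartheta(z)=\frac12\log\frac{1+z}{1-z}$, it follows in both cases that
\[
Z_a'(x)\approx\varrho_a,\qquad z-t_a\approx\varrho_a,\qquad d\vartheta/d\zeta_a\approx T_{aa}.
\]
If $a=b$, then $z-\tilde z\approx\varrho_a$. If $a\ne b$, the segment $[z,\tilde z]$ has length at least $1$ in the metric $|d\chi_a|$, so $z-\tilde z\succeq\varrho_a+\varrho_b$. The triangle inequality and \eqref{sep} then give $z-\tilde z\approx t_a-t_b$.

Let $v=\frac12(\vartheta(\tilde z)-\vartheta(z))$. Then
\[
(\coth v-\tanh v)^2=\frac{4(1-z^2)(1-\tilde z^2)}{(z-\tilde z)^2}.
\]
If $a$ or $b$ is an edge, the right side is $\preceq1$. Otherwise $\tanh v$ is bounded, because $|\Im\vartheta|\le\pi/3$ on $\mathcal U_0$. Since $T(z,\tilde z)=\pm\tanh v$, we obtain in all cases
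\[
\tanh v\approx T_{ab},\qquad1/\cosh v\preceq1,\qquad1/\sinh v\preceq1/T_{ab}.
\]
The same argument with $\tilde z=t_l$ gives $T(z,t_l)\approx T_{al}$. The logarithms in \eqref{phi} and \eqref{u} have bounded imaginary parts. Therefore $e^{u_j-u_j(t_j)}\approx1$ on $\cW_j$, and $e^\phi\approx1$ at the edges.

Now (a) follows from \eqref{E} and the identity
\[
\frac{N(z)^{-1}N(\tilde z)}{\tilde z-z}=\frac12\sqrt{\vartheta'(z)\vartheta'(\tilde z)}\,\Big(\frac I{\sinh v}-\frac{\sigma_2}{\cosh v}\Big),
\]
in which $N$ is continued from the upper half-plane through $(-1,1)$. The bound $B^\circ\preceq1$ follows from \eqref{sep}.

(b) The first claim follows from \eqref{E}. Indeed, $\zeta_j$ is proportional to $n$ and the edge coordinates to $n^{2/3}$. The functions $u_j-u_j(t_j)$, and $\phi$ at an edge, are independent of $n$, linear in $(\alpha,\beta,W)$, and vanish at the centre.

It thus suffices to prove that the coefficient is $\bigO(1)$ when $n$ is replaced by the real number $n/\lambda$, that is, when $\lambda=1$. The coefficient is unchanged if we replace $\psi$ and $\widetilde W$ near each $t_a$ by Taylor polynomials of high degree. By \eqref{sep}, for small $c$ the disks $|\zeta_a|<c$ are then conformal images of subsets of $|z-t_a|<\delta_a/4$. The proof of (a) applies on these disks, with $|x|,|y|\ge c/4$, and gives $B^\circ=\bigO(1)$. Cauchy's estimate finishes the proof.
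\end{proof}

We record one more consequence of \eqref{E} and \eqref{u}. The polynomials in (b) depend polynomially on finitely many derivatives of $\psi$ and $\widetilde W$ at the points $t_a$, and on $\psi(t_a)^{\pm1/6}$. The coefficients of this dependence are $\bigO(n^C)$, since $\delta_a\ge c/n$. So these polynomials make sense for smooth $V,W$, and they change by $\bigO(n^{-\infty})$ under the approximation \eqref{approx}.

\subsection{Singular values}
For any kernel $B$ analytic on the sets $\cD_a^3\times\cD_b^3$, define $\tau[B]=\det(1-\sA\sB)$ as above, and let
\[
\|B\|=\max_{a,b}\sup_{\cD_a^3\times\cD_b^3}|B_{ab}(x,y)|\,e^{-(|\chi_a(x)|+|\chi_b(y)|)/50}.
\]

\begin{lemma}\label{lem:sing}
There is a factorisation $\sA=\sA_1\sA_2$ into operators of norm $\bigO(n^C)$ such that the $i$-th singular value of $\sK[B]=\sA_2\sB\sA_1$ is at most $C\|B\|e^{-c\sqrt i}$. We have $\tau[B]=\det(1-\sK[B])$.
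\end{lemma}

\begin{proof}
We have $\sA=-\widehat\Psi^{-1}(1-\Pi)\widehat\Psi\Pi$. By Lemma \ref{lem:trunc}, this factors through $\bigoplus_aL^2(|\mathfrak m_a|;\C^2)$, with
\[
\sA_2f=(\Pi f)|_{\operatorname{supp}\mathfrak m},\qquad(\sA_1f)(x)=-\widehat\Psi(x)^{-1}\int\frac{d\mathfrak m(s)f(s)}{x-s}.
\]
Since $\det\widehat\Psi=1$, the matrix $\widehat\Psi^{-1}$ is represented by the adjugate measure $\mathfrak m^*$. By residues, $(\sK f)(x)=\int\kappa(x,s)d\mathfrak m(s)f(s)$, where
\[
\kappa_{ab}(x,s)=B_{ab}(x,s)+\int\frac{B_{ab}(x,s)-B_{ab}(x,s')}{s-s'}d\mathfrak m_b^*(s').
\]
This kernel is analytic in $x\in\cD_a^3$. By Cauchy's estimate it is $\bigO(\|B\|e^{(|\chi_a(x)|+|\chi_b(s)|)/20})$.

Given an integer $M$, cover $\overline{\cD_a^1}\cap\{|\chi_a|\le M\}$ by $\bigO(M)$ disks of bounded $|d\chi_a|$-diameter whose doubles lie in $\cD_a^3$. Partition this set accordingly. On each piece replace $\kappa(\cdot,s)$ by its Taylor polynomial of degree $M$, and replace it by $0$ where $|\chi_a|>M$. The resulting operator has rank $\bigO(M^2)$. Its Hilbert-Schmidt distance from $\sK$ is $\bigO(\|B\|e^{-cM})$.
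\end{proof}

By Lemma \ref{lem:B}(a) and \eqref{conj}, our kernel satisfies $\|B\|\le n^C$. Hence
\begin{equation}\label{apriori}
|\tau|\le\prod_{i\ge1}\big(1+n^Ce^{-c\sqrt i}\big)\le e^{C\log^3n}.
\end{equation}

\subsection{Expansion in minors}
We call the parameters \emph{balanced} if $B\preceq1$ on all $\cW_a\times\cW_b$. Positive weights are balanced, since they have $|X_j|=1$. Put $\gamma^k=\prod_j\gamma_{j,\sgn k_j}^{|k_j|}$.

\begin{proposition}\label{prop:exp}
There are polynomials $Q_{k,d}(\alpha,\beta)$, for $k\in\Z^m$ and integers $d\ge|k|^2$, which depend on $V,W,t$ but not otherwise on $n$, with $Q_{0,0}=1$ and $n^{-d}Q_{k,d}=\bigO(\lambda^{-d})$, such that the following holds. For balanced parameters, every $r$, and all sufficiently large fixed $M$,
\[
\tau=\sum_{|k|^2\le d\le M}\tau_{k,d}+\bigO(\lambda^{-r}),\qquad\tau_{k,d}:=n^{-d}Q_{k,d}\,\gamma^kX^k=\bigO(\lambda^{C\sqrt d-d/4}).
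\]
The constant $C$ in the exponent does not depend on $d$. For positive weights, moreover, $\|B\|=\bigO(\lambda^{-1/3})$.
\end{proposition}

\begin{proof}
Write $B=\sum B_{pq}x^py^q$, and let $B^M$ be the part with $p,q<M$. Cauchy's estimate on $|x|=|y|=\lambda^{1/4}$ gives
\begin{equation}\label{taylor}
B_{pq}=\bigO(\lambda^{C-(p+q)/4}),\qquad\|B-B^M\|=\bigO(\lambda^{C-M/4}).
\end{equation}
For the second bound, sum the series when $|x|,|y|\le\frac12\lambda^{1/4}$. Elsewhere, $B$ and $B^M$ grow polynomially, and the exponential weight in the norm makes them $\bigO(\lambda^{-\infty})$. For positive weights, Lemma \ref{lem:B}(b) gives $B_{pq}=\bigO(\lambda^{-1/3})$, and the last claim follows.

Fix $M_1$ with $\|B-B^{M_1}\|=\bigO(1)$. If $\|B'\|\le1$, then $\sK[B+B']$ is the sum of $\sK[B^{M_1}]$, which has bounded rank and norm $\bigO(\lambda^C)$, and an operator of bounded trace norm. So $\tau[B+B']=\bigO(\lambda^{C'})$, with $C'$ independent of $M$. Schwarz's lemma and \eqref{taylor} now give $\tau=\tau[B^M]+\bigO(\lambda^{-r})$ for large $M$.

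Write $A=\sum A_{pq}x^{-p-1}y^{-q-1}$. Then $\tau[B^M]$ is the finite determinant $\det(1-(A_{pq})(B_{pq}))$, with $p,q<M$. By Lemma \ref{lem:trunc}, we may compute $A_{pq}$ from the formal series of $\Psi_a$, at a cost $\bigO(e^{-cL})$. The Cauchy-Binet formula writes this determinant as
\begin{equation}\label{CB}
\sum_{|\mathcal S|=|\mathcal T|}(-1)^{|\mathcal S|}\det A_{\mathcal S\mathcal T}\det B_{\mathcal T\mathcal S}.
\end{equation}
Here $\mathcal S,\mathcal T$ are sets of triples $(a,p,\sigma)$, where $\sigma\in\{1,2\}$ is the matrix index. As $A$ is block diagonal, only terms with $|\mathcal S_a|=|\mathcal T_a|$ for all $a$ survive, where $\mathcal S_a,\mathcal T_a$ are the subsets with first entry $a$.

Consider one such term. Let $k_j$ be the number of elements with $\sigma=2$ in $\mathcal S_j$ minus their number in $\mathcal T_j$. By \eqref{conj}, $\det B_{\mathcal T\mathcal S}=X^k\det B^\circ_{\mathcal T\mathcal S}$. By \eqref{series} and $\gamma_{j,+}\gamma_{j,-}=\theta_{j,+}\theta_{j,-}$, the minor $\det A_{\mathcal S\mathcal T}$ is $\gamma^k$ times a universal polynomial in $(\alpha,\beta)$. By Lemma \ref{lem:B}(b), $\det B^\circ_{\mathcal T\mathcal S}$ is $n^{-d}$ times a polynomial and is $\bigO(\lambda^{-d})$, where $d$ is the sum of the exponents $e,e'$ over $\mathcal T$ and $\mathcal S$.

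If the term is nonzero, then $d$ is an integer. This is clear for the blocks at the $t_j$. For the edge blocks it follows from the homogeneity \eqref{airyhom}.

Next, $d\ge|k|^2$. Indeed, each of $\mathcal S_j$ and $\mathcal T_j$ contains at least $|k_j|$ elements with the same $\sigma$. These have distinct values of $p$, so they contribute at least $\frac12+\frac32+\dots+(|k_j|-\frac12)=k_j^2/2$.

Finally, every exponent lies between $\frac13(p+\frac12)$ and $p+\frac12$, and the triples in a set are distinct. Hence $|\mathcal S|\le C\sqrt d$, and only finitely many terms have a given $d$. By \eqref{taylor}, each of them is $\bigO(\lambda^{C\sqrt d-d/4})$. We collect the terms of \eqref{CB} with the same $(k,d)$ and discard those with large $d$.
\end{proof}

\section{Differential identities}\label{sec:diff}

In this section the weight is positive, except in Lemma \ref{lem:compare}.

\subsection{Small norm RH problem}
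By Lemma \ref{lem:sing} and Proposition \ref{prop:exp}, $\sK$ has trace norm $\bigO(\lambda^{-1/3})$. So $\tau=1+\bigO(\lambda^{-1/3})$, and the operator
\[
1+\sA+\sB=\widehat\Psi^{-1}\Pi\widehat\Psi+E^{-1}(1-\sC)E
\]
has an inverse of norm $\bigO(n^C)$. Solve $(1+\sA+\sB)F=E^{-1}$, and put $H^{-1}=\Pi\widehat\Psi F$ and $R^{-1}=I-(1-\sC)EF$. Both matrices have determinant $1$ by Liouville's theorem. Thus $H$ is analytic inside $\Sigma$, $R$ is analytic outside, $R(\infty)=I$, and
\begin{equation}\label{RH}
RE=H\widehat\Psi\qquad\text{on }\Sigma.
\end{equation}
This relation continues $R$ and $H$ to $\cD_a^3\setminus\overline{\cD_a^1}$. So the $L^2$ bounds imply that $R,H$ and their derivatives are $\bigO(n^C)$ up to $\Sigma$.

Define $\mathcal R=S(RS^\infty)^{-1}$ outside $\Sigma$ and $\mathcal R=S(H\Phi_a)^{-1}$ in $\cD_a^2$. Then $\mathcal R(\infty)=I$. At $t_j$, each entry of $S\Phi_j^{-1}$ pairs a first column with a second column of $Y$ and $\Xi$. It is therefore $o(|z-t_j|^{-1})$, and the singularity is removable.

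The jump of $\mathcal R$ on $\Sigma$ is conjugate to $\widehat\Psi\Psi^{-1}$. Its other jumps lie outside $\Sigma$, on the lens boundaries and on $J\setminus[-1,1]$. There $|\Im\chi_0|\ge2L$, and by \eqref{phi} they are $I+\bigO(n^Ce^{-|\Im\chi_0|})$. So all jumps are $I+\bigO(e^{-cL})$. They are analytic where they meet $\mathcal C$. Small norm theory \cite{DKMVZ} yields
\begin{equation}\label{small}
\mathcal R-I=\bigO(e^{-cL}),\qquad\mathcal R'=\bigO(e^{-cL})\qquad\text{on }\mathcal C.
\end{equation}

The first column of $e^{h_\infty\sigma_3}Ye^{-h\sigma_3}$ is analytic off $[-1,1]$, including at infinity. On $\partial\Omega$ it is the first column of $\mathcal RRN$. The maximum principle, applied to it and to its derivative, gives
\begin{equation}\label{tail}
\mathcal K_n(x)=\bigO\big(n^Ce^{n(2\Re g(x)+\ell)}\big),\qquad x\in\R\setminus\Omega.
\end{equation}

\begin{lemma}\label{lem:compare}
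Let $V,W$ be as in Theorem \ref{thm:main}, with weight $w$ on $\R$. Let $w^\sharp$ be the weight of an admissible pair satisfying \eqref{approx}. Then, also for complex parameters,
\[
D_n[w]-D_n[w^\sharp]=\bigO(n^{-\infty})\,D_n[|w^\sharp|].
\]
\end{lemma}

\begin{proof}
The weight $|w^\sharp|$ is positive, with parameters $\Re\alpha$, $i\Im\beta$ and $\Re W^\sharp$. Let $\mathcal K_n$ be its kernel and $v=|w-w^\sharp|$. By \eqref{heine}, the left side is at most $D_n[|w^\sharp|+v]-D_n[|w^\sharp|]$ in modulus. By \eqref{basic}, it suffices to show that $\int\mathcal K_nv=\bigO(n^{-\infty})$. On $J$ this follows from $v=\bigO(n^{-\infty})|w^\sharp|$ and $\int\mathcal K_n|w^\sharp|=n$. Off $J$ we have $2\Re g+\ell-V\le-c(1+|V|)$, so \eqref{tail} gives an exponentially small contribution.
\end{proof}

\subsection{Differential identity for $\tau$}
From now on, $\partial$ or a dot denotes the derivative along a line segment of positive parameters $(\alpha,\beta,W)$, with $V$ and $t$ fixed. A prime denotes $d/dz$. The next lemma is a variant of Widom's formula, see \cite[Section 2.1]{CGL}.

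\begin{lemma}\label{lem:widom}
$\displaystyle\partial\log\tau=\frac1{2\pi i}\oint_\Sigma\tr\big(R^{-1}R'\dot EE^{-1}-H^{-1}H'(\partial\widehat\Psi)\widehat\Psi^{-1}\big)dz$.
\end{lemma}

\begin{proof}
By \eqref{RH}, $\mathsf P=(RE)^{-1}\sC(RE)$ is the projection onto $\widehat\Psi^{-1}\mathcal H_+$ along $E^{-1}\ker\sC$. These subspaces are the graphs of $\sA$ and $\sB$. Hence $(1+\sA+\sB)^{-1}=\Pi\mathsf P+(1-\Pi)(1-\mathsf P)$, and
\[
\partial\log\tau=\Tr(\dot\sA\mathsf P)+\Tr(\dot\sB(1-\mathsf P)).
\]
The function $F_1=(\partial\widehat\Psi)\widehat\Psi^{-1}$ is analytic outside, and $F_2=\dot EE^{-1}$ is analytic inside. So
\[
\dot\sA=-\widehat\Psi^{-1}(1-\Pi)F_1\Pi\widehat\Psi,\qquad\dot\sB=-E^{-1}\sC F_2(1-\sC)E.
\]
Let $\mathsf k_1=H^{-1}\sC H-\Pi$ and $\mathsf k_2=R^{-1}\sC R-\sC$. They satisfy $\mathsf k_1=\Pi\mathsf k_1(1-\Pi)$ and $\mathsf k_2=(1-\sC)\mathsf k_2\sC$. It follows that $\partial\log\tau=\Tr(F_2\mathsf k_2)-\Tr(F_1\mathsf k_1)$. The kernels of $\mathsf k_1$ and $\mathsf k_2$ are analytic, and on the diagonal they equal $H^{-1}H'/(2\pi i)$ and $R^{-1}R'/(2\pi i)$. For $\mathsf k_1$ we used that $\sqrt{Z_a'(x)}\sqrt{Z_a'(y)}/(Z_a(y)-Z_a(x))=(y-x)^{-1}+\bigO(y-x)$.
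\end{proof}

\subsection{Differential identity for $D_n$}

\begin{proposition}\label{prop:diff}
We have
\[
\partial\log\frac{D_n}\tau=n\int_{-1}^1\partial(W+\log\omega)\,\rho\,dx+\sum_j\partial\Big(\frac{\alpha_j^2}4-\beta_j^2\Big)\log(n\rho(t_j))+\mathfrak c+\bigO(e^{-cL}).
\]
The term $\mathfrak c$ depends on $t$, on $(\alpha,\beta,W)$ and on the direction of differentiation, but not on $V$, and not otherwise on $n$. It vanishes if $m=0$ and $W=0$.
\end{proposition}

\begin{proof}
Write $[f]=f_+-f_-$ for a jump. On $J$ we have $w\,(Y^{-1}Y')_{21}=-[(Y^{-1}Y')_{11}]$, and $(Y^{-1}Y')_{11}=Y_{22}Y_{11}'-Y_{12}Y_{21}'$ has integrable singularities. In \eqref{basic} we deform the integral over $J\cap\Omega$ to $\mathcal C$ and bound the rest by \eqref{tail}. This gives
\begin{equation}\label{start}
\partial\log D_n=\frac1{2\pi i}\int_{\mathcal C}\tr(\sigma_3Y^{-1}Y')[\dot\varphi]\,dz+\bigO(e^{-cL}).
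\end{equation}
The contour $\mathcal C$ lies outside the lenses and does not meet the edge domains. By \eqref{small}, we may replace $Y$ in \eqref{start} by $RS^\infty e^{-\varphi\sigma_3}$ outside $\Sigma$, and by $H\Phi_je^{-\varphi\sigma_3}$ in $\cD_j^2$. Put
\[
F_{\rm out}=\tr\big(R^{-1}R'\dot S^\infty(S^\infty)^{-1}\big),\qquad F_{\rm in}=\tr\big(H^{-1}H'\dot\Phi_a\Phi_a^{-1}\big),\qquad\upsilon=\tr(\sigma_3\Psi_j^{-1}\Psi_j').
\]
We have $\tr(\sigma_3N^{-1}N')=0$, and $h+\varphi=\pm(u_j+\Theta)$ in $\cD_j^2$ for $\pm\Im z>0$. So the integrand of \eqref{start} becomes
\[
[F_{\rm out}]+2h'[\dot\varphi]\quad\text{outside }\Sigma,\qquad[F_{\rm in}]+2h'[\dot\varphi]+(\upsilon-2u_j')[\dot\Theta]\quad\text{in }\cD_j^2.
\]

The jumps of $S^\infty$ and $\Phi_a$ off $\mathcal C$ do not depend on the parameters, so $F_{\rm out}$ and $F_{\rm in}$ jump only on $\mathcal C$. Also $F_{\rm out}=\bigO(z^{-2})$ at infinity. By the Appendix, $F_{\rm in}=\bigO(|z-t_j|^{-\sigma})$ at $t_j$ for some $\sigma<1$. By Cauchy's theorem, the terms $[F_{\rm out}]$ and $[F_{\rm in}]$ together integrate to $\oint_\Sigma(F_{\rm out}-F_{\rm in})dz$.

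Now insert $S^\infty=E\Phi^\infty$ and $\Phi=\Psi\Phi^\infty$. The matrix $\dot\Phi^\infty(\Phi^\infty)^{-1}$ equals $\dot\Theta\sigma_3$ at $t_j$ and $0$ at an edge. Differentiating \eqref{RH} in $z$ gives
\[
E^{-1}R^{-1}R'E-\widehat\Psi^{-1}H^{-1}H'\widehat\Psi=\widehat\Psi^{-1}\widehat\Psi'-E^{-1}E'.
\]
Hence, up to $\bigO(e^{-cL})$, the difference $F_{\rm out}-F_{\rm in}$ is the integrand of Lemma \ref{lem:widom}, plus $(\upsilon-2u_j')\dot\Theta$ on $\partial\cD_j^2$. The two integrals containing $u_j'$ cancel, again by Cauchy's theorem. Let $\mathcal C_\epsilon$ be $\mathcal C$ without the arcs $|\zeta_j|<\epsilon$. We have shown that
\begin{equation}\label{local}
\partial\log\frac{D_n}\tau=\lim_{\epsilon\to0}\frac1{2\pi i}\bigg(\int_{\mathcal C_\epsilon}2h'[\dot\varphi]dz+\sum_j\Big(\int_{\mathcal C_\epsilon\cap\cD_j^2}\upsilon[\dot\Theta]dz+\oint_{\partial\cD_j^2}\upsilon\dot\Theta\,dz\Big)\bigg)+\bigO(e^{-cL}).
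\end{equation}

In the variable $\zeta_j$, the $j$-th summand depends only on $\epsilon$, $L$ and $\alpha_j,\beta_j,\dot\alpha_j,\dot\beta_j$. Increasing $L$ changes it by integrals of $[\upsilon]\dot\Theta$ along the jump curves of $\Psi_j$. So it is within $\bigO(e^{-cL})$ of its limit as $L\to\infty$, uniformly in $\epsilon$.

In the first integral of \eqref{local}, the part $ng'$ of $h'$ contributes $n\int\partial(W+\log\omega)\rho\,dx$. The rest of $h'$ does not involve $n$ or $V$, and it vanishes if $m=0$ and $W=0$. By deformation of the contours, its integral depends on $n$ and $V$ only through the endpoints $t_j\pm i\epsilon\varrho_j(1+o(1))$ of $\mathcal C_\epsilon$. Near $t_j$, with $\mathcal C$ oriented upwards and $\pm\Im z>0$, we have
\[
h'=-\frac{\theta_{j,\pm}}{z-t_j}+\bigO(1),\qquad2[\dot\varphi]=\mp2\pi i\,\dot\theta_{j,\mp}.
\]
So this dependence is $-\sum_j\partial(\theta_{j,+}\theta_{j,-})\log(\epsilon\varrho_j)$. As $\theta_{j,+}\theta_{j,-}=\alpha_j^2/4-\beta_j^2$, the proposition follows.
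\end{proof}

\section{Integration of the differential identities}\label{sec:int}

Let $c_n$ be the value of $D_n/(\cE_n\tau)$ at $\alpha=\beta=0$, $W=0$.

\subsection{Integration in $\alpha$, $\beta$ and $W$}
For a positive weight, integrate Proposition \ref{prop:diff} along $(s\alpha,s\beta,sW)$, $0\le s\le1$. The resulting terms that depend on $n$ and $V$ are exactly those of \eqref{defF}. Hence
\[
\log\frac{D_n}{c_n\cE_n\tau}=\mathfrak c_1(\alpha,\beta,t,W)+\bigO(e^{-cL}),
\]
with $\mathfrak c_1$ independent of $V$ and $n$.

To find $\mathfrak c_1$, freeze $\alpha,\beta,t,W$, take $V=2x^2$, and let $n\to\infty$. Then $\tau\to1$. Extend $W$ by constants outside $J$. Theorem \ref{thm:Ch} and Lemma \ref{lem:compare} give $D_n/\cE_n\to1$ and $c_n\to1$. So $\mathfrak c_1=0$, and
\begin{equation}\label{positive}
D_n=c_n\cE_n\tau\,\big(1+\bigO(e^{-cL})\big)\qquad\text{for positive weights.}
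\end{equation}

\subsection{Integration in $V$}

\begin{lemma}\label{lem:cn}
For every $r$, we have $c_n=1+\sum_{1\le d<r}b_dn^{-d}+\bigO(\lambda^{-r})$. Each $b_d$ is a smooth function of finitely many derivatives of $\psi$ and $\widetilde V$ at $\pm1$.
\end{lemma}

\begin{proof}
At $\alpha=\beta=0$ the series \eqref{series} is $I$. So only the edges contribute to \eqref{CB}, and $\tau$ has an expansion of the stated form. It remains to expand $D_n/\cE_n$, for which we may take $m=0$ and $\lambda=n$.

As in \cite{BWW,Ch}, let $V_s=(1-s)2x^2+sV$, with equilibrium density $\rho_s$. A variation of $s$ acts on the weight as $n$ times a variation of $\nu$ in $W=\nu(2x^2-V)$. Proposition \ref{prop:diff} therefore gives
\[
\partial_s\log D_n[e^{-nV_s}\mathbf 1_J]=n^2\int_{-1}^1(2x^2-V)\rho_s\,dx+n\,\partial_\nu\log\tau\big|_{\nu=0}+\bigO(e^{-cL}).
\]
The expansion $\tau\sim\sum_dQ_{0,d}n^{-d}$ is uniform for complex $|\nu|\le1$, so it may be differentiated. At $s=0$, by Lemma \ref{lem:compare}, the determinant equals the Gaussian one, $(2\pi)^{n/2}2^{-n^2}n^{-n^2/2}G(n+1)$, up to a factor $1+\bigO(n^{-\infty})$. Integrating in $s$ and using the asymptotic series of $G$, we get $\log(D_n/\cE_n)\sim\sum_{d\ge0}f_dn^{-d}$. The $f_d$ are smooth functions of the kind stated.

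It remains to show that $f_0=0$. If $\psi$ is a polynomial that is positive on $\R$, then
\[
V'(x)=2\pi x\psi(x)-2\int_{-1}^1\frac{\psi(x)-\psi(s)}{x-s}\sqrt{1-s^2}\,ds
\]
defines a one-cut regular polynomial. In this case $f_0=0$ by Theorem \ref{thm:Ch} and Lemma \ref{lem:compare}. Such $\psi$ are dense in $C^\infty([-1,1])$ among normalised positive ones, as one sees by approximating $\sqrt\psi$. So $f_0=0$ always.
\end{proof}

\subsection{Complex parameters}

\begin{proposition}\label{prop:fact}
For every admissible pair, locally uniformly for $(\alpha,\beta)\in\mathcal P$,
\[
D_n=\cF_n\,\big(c_n\cG\tau+\bigO(e^{-cL})\big).
\]
\end{proposition}

\begin{proof}
Write $W=W_1+iW_2$ with $W_1,W_2$ real on $J$, and consider the family $W_1+\nu W_2$. Fix a connected, relatively compact open subset of $\mathcal P\times\C$ containing the origin and the parameters of interest. For large $\lambda$, the function $f=D_n/\cF_n-c_n\cG\tau$ is holomorphic in $(\alpha,\beta,\nu)$ on this set.

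Replacing $w$ by $|w|$ changes the real part of \eqref{defF} by $\bigO(\log n)$. So \eqref{heine} and \eqref{positive} give
\begin{equation}\label{modulus}
|D_n[w]|\le D_n[|w|]\le n^C|\cF_n|.
\end{equation}
With \eqref{apriori}, this shows that $|f|\le e^{C\log^3n}$ on the whole set. By \eqref{positive}, $f=\bigO(e^{-cL})$ when $\alpha$, $i\beta$ and $\nu$ are real.

Apply the two-constants theorem in a slit disk, in one variable after another. On a fixed polydisk around the origin we obtain $\log|f|\le-c\sigma L+C\log^3n$, with $\sigma>0$ independent of $n$ and $t$. Since $L=n^{1/2}$, this says $f=\bigO(e^{-c'L})$. The three-circles theorem, along a finite chain of polydisks, spreads such a bound to every compact subset. Finally take $\nu=i$.
\end{proof}

\section{Periodicity in $\beta$}\label{sec:per}

We return to $V$ and $W$ as in Theorem \ref{thm:main}. Apply Propositions \ref{prop:exp} and \ref{prop:fact} and Lemma \ref{lem:cn} to $(V^\sharp,W^\sharp)$. By Lemma \ref{lem:compare}, \eqref{modulus} and the comment after Lemma \ref{lem:B}, passing back to $(V,W)$ costs $\bigO(n^{-\infty}|\cF_n|)$. Next use \eqref{shift}, noting that $n^{|k|^2}e^{-\cQ(k)}$ is independent of $n$. For balanced parameters in a compact subset of $\mathcal P$, and for $M\ge M_0(r)$, we get
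\begin{equation}\label{raw}
D_n(\alpha,\beta)=\sum_{|k|^2+d\le M}\varepsilon_k\cF_n(\alpha,\beta+k)\frac{c_{k,d}(\alpha,\beta)}{n^d}+\bigO\big(\lambda^{-r}|\cF_n(\alpha,\beta)|\big).
\end{equation}
Here $d\ge0$, and the coefficients have the following properties.
\begin{itemize}
\item[(i)] Each $c_{k,d}$ is holomorphic on $\mathcal P$ and independent of $n$.
\item[(ii)] $c_{0,d}=\cG P_d$, where $P_d$ is a polynomial, $P_0=1$ and $n^{-d}P_d=\bigO(\lambda^{-d})$.
\item[(iii)] Each term with $|k|^2+d>M_0(r)$ is $\bigO(\lambda^{-r}|\cF_n(\alpha,\beta)|)$.
\end{itemize}

\begin{lemma}\label{lem:per}
We have $c_{k,d}(\alpha,\beta)=\cG(\alpha,\beta+k)P_d(\alpha,\beta+k)$.
\end{lemma}

\begin{proof}
Fix $t$ and let $n\to\infty$. Then $\lambda\asymp n$ and $X_j^{\pm1}=\bigO(n^C)$, so \emph{every} point of $\mathcal P$ is balanced.

Suppose that no $\theta_{j,\pm}$ is an integer, and that $1,\Re\beta_1,\dots,\Re\beta_m$ are rationally independent. The modulus of $n^{-d}\cF_n(\alpha,\beta+k)/\cF_n(\alpha,\beta)$ is a positive constant times $n^{-d-|k|^2-2k\cdot\Re\beta}$. These exponents are distinct, and only finitely many exceed any given number. So the coefficients of an expansion of the form \eqref{raw} are unique.

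By \eqref{periodic}, formula \eqref{raw} at $\beta+k$ is a second such expansion of $D_n(\alpha,\beta)$. Comparing the two gives $c_{k,d}(\alpha,\beta)=c_{0,d}(\alpha,\beta+k)$. The lemma follows by (ii) and continuity.
\end{proof}

When the points $t_j$ move with $n$, not every $\beta$ is balanced. The next lemma finds a bounded shift that is.

\begin{lemma}\label{lem:min}
For large $\lambda$ we have $\cQ(x)\ge|x|^2\log(c\lambda)$ on $\R^m$. If $x=\Re\beta$ minimises $\cQ$ on $x+\Z^m$, then $|x_j|\le m$ for all $j$, and the parameters are balanced.
\end{lemma}

\begin{proof}
Let $y_0=0$, $y_j=x_1+\dots+x_j$ and $q_{ab}=-\log T_{ab}$. Summation by parts gives
\[
\cQ(x)=\sum_{0\le a<b\le m}\kappa_{ab}(y_b-y_a)^2,\qquad\kappa_{ab}=q_{a+1,b}+q_{a,b+1}-q_{ab}-q_{a+1,b+1}.
\]
For $a<b$ we have $T_{ab}=\tanh\frac12(\vartheta(t_b)-\vartheta(t_a))$, where $\vartheta=\operatorname{artanh}$. The function $-\log\tanh$ is convex and decreases to $0$, so $\kappa_{ab}\ge0$ for $b\ge a+2$. Since $\tanh$ is subadditive, \eqref{sep} gives
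\[
\kappa_{j-1,j}=\log\frac{T_{j-1,j}T_{j,j+1}}{T_{jj}T_{j-1,j+1}}\ge\log\frac{\min(T_{j-1,j},T_{j,j+1})}{2T_{jj}}\ge\log(c\lambda).
\]
This proves the first claim.

Suppose that the set $\{y_0,\dots,y_m\}$ had a gap longer than $1$. Move all $y_a$ on the side not containing $y_0$ by one unit towards the gap. This changes $x$ by an integer vector and decreases $\cQ$. So a minimiser has no such gap, and $|x_j|\le m$.

At a minimiser, \eqref{shift} with $k=\pm e_j$ and $k=e_j-e_l$ gives
\[
|X_j|^{\pm1}T_{jj}=\bigO(1),\qquad|X_j/X_l|\,T_{jj}T_{ll}/T_{jl}^2=\bigO(1).
\]
By \eqref{conj} and Lemma \ref{lem:B}(a), these bounds imply $B\preceq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k^*\in\Z^m$ minimise $\cQ(\Re\beta+k)$. By Lemma \ref{lem:min}, $k^*$ is bounded uniformly in $n$ and $t$, and $\beta^*=\beta+k^*$ is balanced for every $\alpha$. Take $K$ so large that the ball $|k|\le K$ contains all $k$ with $|k-k^*|^2\le M_0(r)$.

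Suppose first that $(\alpha,\beta^*)$ stays in a compact subset of $\mathcal P$. We use \eqref{periodic}, then \eqref{raw} at $\beta^*$ with $M=M_0(r)$, and Lemma \ref{lem:per}. The sum obtained differs from the sum in \eqref{main} by terms of two kinds. Those with $|k-k^*|^2+d>M_0(r)$ are covered by (iii). Those with $d\ge r$ are covered by (ii), since $\cF_n(\alpha,\beta+k)=\bigO(|\cF_n(\alpha,\beta^*)|)$ by \eqref{shift}. Thus \eqref{main} holds with the error $\bigO(\lambda^{-r}|\cF_n(\alpha,\beta^*)|)$.

It remains to allow $(\alpha,\beta^*)$ to approach or reach the excluded values $\theta_{j,\pm}=-1,-2,\dots$. The vector $k^*$ does not depend on $\alpha$. The difference between $D_n$ and the sum in \eqref{main}, divided by $\cF_n(\alpha,\beta^*)$, is holomorphic for $\Re\alpha_j>-1$. Around each $\alpha_j$ choose a small circle that keeps a fixed distance from the excluded values. The bound $\bigO(\lambda^{-r})$ holds on the product of these circles. By the maximum principle it holds at $\alpha$.
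\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For fixed $t$, the modulus of $\cF_n(\alpha,\beta+k)/\cF_n(\alpha,\beta)$ is of order $n^{|\Re\beta|^2-|\Re\beta+k|^2}$. Also $\cG(\alpha,\beta)\ne0$ if $\beta_{\max}\le\frac12$. So (b) is \eqref{main} with $r=1$. For (a), take $r=2$ and use $\cG(\alpha,\beta\pm e_j)=\gamma_{j,\pm}\cG(\alpha,\beta)$ and $|k|^2+2k\cdot\Re\beta\ge(1-2\beta_{\max})|k|^2$. For (c), take $r=1$ and use $e^{-\cQ(k)}\le(c\lambda)^{-|k|^2}$, from Lemma \ref{lem:min}.
\end{proof}

\section{Appendix}
We state the two classical model solutions in the normalisation used above. All matrices below have determinant $1$.

\subsection{Airy model RH problem}
The Airy model solution $\Phi_{\rm Ai}$ of \cite{DKMVZ}, see also \cite[Section 8.1]{Ch}, is bounded at $0$. With rays oriented from left to right, its jumps are $\sm1101$ on $\R_+$, $\sm01{-1}0$ on $\R_-$, and $\sm1011$ on $e^{\pm2\pi i/3}\R_+$. With $N_0=\frac1{\sqrt2}\sm1ii1$, we take
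\[
\Phi_{m+1}=\Phi_{\rm Ai},\qquad\Phi_{m+1}^\infty=\zeta^{-\sigma_3/4}N_0e^{-\frac23\zeta^{3/2}\sigma_3},\qquad\Phi_0=\sigma_3\Phi_{m+1}\sigma_3,\qquad\Phi_0^\infty=\sigma_3\Phi_{m+1}^\infty\sigma_3.
\]
At both edges, $\Psi_a$ jumps only on the three rays $\Re\chi_a=0$. It has an asymptotic series in powers of $1/\zeta$, with constant term $I$, whose entries lie in
\begin{equation}\label{airyhom}
\begin{pmatrix}\C[[\zeta^{-3}]]&\zeta^{-2}\C[[\zeta^{-3}]]\\\zeta^{-1}\C[[\zeta^{-3}]]&\C[[\zeta^{-3}]]\end{pmatrix}.
\end{equation}
Thus $n^{\sigma_3/6}\Psi_a(n^{2/3}x)n^{-\sigma_3/6}$ is a formal series in integer powers of $1/n$.

\subsection{Confluent hypergeometric model RH problem}
This model is due to \cite{IK,DIK,FMS}. Our $\Phi_j(\zeta)$ is the function $\Phi_{\rm HG}(i\zeta)$ of \cite[Section 8.2]{Ch}, up to a piecewise constant diagonal factor and a deformation of the rays. We drop the index $j$ from the parameters, and assume $\Re\alpha>-1$ and $\theta_\pm\ne-1,-2,\dots$. For $\pm\Re\zeta>0$ put
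\[
\log\omega_0(\zeta)=\alpha\log(\pm\zeta)\mp i\pi\beta,\qquad\Theta(\zeta)=-\frac{i\zeta}2-\beta\log(\pm\zeta)\pm\frac{i\pi\alpha}4.
\]
For $\Im\zeta>0$, with $x=-i\zeta$ and $U$ the Tricomi function, let
\[
\Xi(\zeta)=e^{-x/2}\begin{pmatrix}\frac{\Gamma(1+\theta_-)}{\Gamma(1+\alpha)}\,{}_1F_1(1+\theta_-;1+\alpha;x)&-\gamma_-x^\alpha U(1+\theta_-,1+\alpha,x)\\[4pt]
\frac{\Gamma(1+\theta_+)}{\Gamma(1+\alpha)}\,{}_1F_1(\theta_-;1+\alpha;x)&x^\alpha U(\theta_-,1+\alpha,x)\end{pmatrix}.
\]
This matrix extends to an analytic function on $\C\setminus\R$ with $\Xi_+=\Xi_-\sm1{\omega_0}01$, and it is holomorphic in $(\alpha,\beta)$. Its first column is entire. Its second column is $\bigO(|\zeta|^{-\sigma})$ at $0$ for some $\sigma<1$.

Let $\mathcal L$ be the lens factor of Section \ref{sec:SD}, with the lens boundaries continued to infinity along $|\Re\zeta|=\frac14$. Set
\[
\Phi_j=\Xi\,\omega_0^{\sigma_3/2}\mathcal L,\qquad\Phi_j^\infty=\begin{cases}e^{\Theta\sigma_3},&\Im\zeta>0,\\e^{\Theta\sigma_3}\sm0{-1}10,&\Im\zeta<0.\end{cases}
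\]
Then $\Psi_j$ jumps only on the lens boundaries. With $F(u,v;x)=\sum_{s\ge0}\frac{(u)_s(v)_s}{s!\,x^s}$, it has the asymptotic series
\begin{equation}\label{series}
\Psi_j(\zeta)\sim\begin{pmatrix}F(\theta_+,-\theta_-;x)&-\gamma_-x^{-1}F(1+\theta_-,1-\theta_+;-x)\\\gamma_+x^{-1}F(1+\theta_+,1-\theta_-;x)&F(\theta_-,-\theta_+;-x)\end{pmatrix}
\end{equation}
as $\zeta\to\infty$ in any direction. These statements follow from the connection formula and the asymptotic series for $U$ \cite[(13.2.41), (13.7.3)]{NIST}. They are locally uniform in the parameters, so they also hold for derivatives in the parameters.

\begin{thebibliography}{99}\small
\bibitem{BT} E. Basor and C. Tracy, The Fisher-Hartwig conjecture and generalizations, \emph{Physica A} 177 (1991), 167--173.
\bibitem{BWW} N. Berestycki, C. Webb and M.D. Wong, Random Hermitian matrices and Gaussian multiplicative chaos, \emph{Probab. Theory Related Fields} 172 (2018), 103--189.
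\bibitem{BG} G. Borot and A. Guionnet, Asymptotic expansion of $\beta$ matrix models in the one-cut regime, \emph{Comm. Math. Phys.} 317 (2013), 447--483.
\bibitem{CGL} M. Cafasso, P. Gavrylenko and O. Lisovyy, Tau functions as Widom constants, \emph{Comm. Math. Phys.} 365 (2019), 741--772.
\bibitem{Ch} C. Charlier, Asymptotics of Hankel determinants with a one-cut regular potential and Fisher-Hartwig singularities, \emph{Int. Math. Res. Not.} 2019, 7515--7576; arXiv:1706.03579.
\bibitem{CFWW} C. Charlier, B. Fahs, C. Webb and M.D. Wong, Asymptotics of Hankel determinants with a multi-cut regular potential and Fisher-Hartwig singularities, arXiv:2111.08395.
\bibitem{CG} C. Charlier and R. Gharakhloo, Asymptotics of Hankel determinants with a Laguerre-type or Jacobi-type potential and Fisher-Hartwig singularities, \emph{Adv. Math.} 383 (2021), 107672.
\bibitem{CF} T. Claeys and B. Fahs, Random matrices with merging singularities and the Painlev\'e V equation, \emph{SIGMA} 12 (2016), 031.
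\bibitem{CFLW} T. Claeys, B. Fahs, G. Lambert and C. Webb, How much can the eigenvalues of a random Hermitian matrix fluctuate?, \emph{Duke Math. J.} 170 (2021), 2085--2235.
\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher-Hartwig singularities, \emph{Ann. of Math.} 174 (2011), 1243--1299.
\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. McLaughlin, S. Venakides and X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, \emph{Comm. Pure Appl. Math.} 52 (1999), 1491--1552.
\bibitem{EM} N. Ercolani and K. McLaughlin, Asymptotics of the partition function for random matrices via Riemann-Hilbert techniques and applications to graphical enumeration, \emph{Int. Math. Res. Not.} 2003, 755--820.
\bibitem{Fa} B. Fahs, Uniform asymptotics of Toeplitz determinants with Fisher-Hartwig singularities, \emph{Comm. Math. Phys.} 383 (2021), 685--730.
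\bibitem{FIK} A. Fokas, A. Its and A. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, \emph{Comm. Math. Phys.} 147 (1992), 395--430.
\bibitem{FMS} A. Foulqui\'e Moreno, A. Mart\'inez-Finkelshtein and V.L. Sousa, On a conjecture of A. Magnus concerning the asymptotic behavior of the recurrence coefficients of the generalized Jacobi polynomials, \emph{J. Approx. Theory} 162 (2010), 807--831.
\bibitem{GL} P. Gavrylenko and O. Lisovyy, Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions, \emph{Comm. Math. Phys.} 363 (2018), 1--58.
\bibitem{IK} A. Its and I. Krasovsky, Hankel determinant and orthogonal polynomials for the Gaussian weight with a jump, \emph{Contemp. Math.} 458 (2008), 215--247.
\bibitem{IAC} D. Ivanov, A. Abanov and V. Cheianov, Counting free fermions on a line: a Fisher-Hartwig asymptotic expansion for the Toeplitz determinant in the double-scaling limit, arXiv:1112.2530.
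\bibitem{Ke} A. Keles, Non-intersecting Brownian motions and Gaussian multiplicative chaos, arXiv:2508.11505.
\bibitem{KKMST} N. Kitanine, K.K. Kozlowski, J.M. Maillet, N. Slavnov and V. Terras, Riemann-Hilbert approach to a generalised sine kernel and applications, \emph{Comm. Math. Phys.} 291 (2009), 691--761.
\bibitem{Ko} K.K. Kozlowski, Truncated Wiener-Hopf operators with Fisher Hartwig singularities, arXiv:0805.3902.
\bibitem{Kr} I. Krasovsky, Correlations of the characteristic polynomials in the Gaussian unitary ensemble or a singular Hankel determinant, \emph{Duke Math. J.} 139 (2007), 581--619.
\bibitem{NIST} F.W.J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{Ti} M. Tierz, Boundary R\'enyi oscillations in the open XX chain, arXiv:2604.05356.
\bibitem{Wi} H. Widom, Asymptotic behavior of block Toeplitz matrices and determinants, \emph{Adv. Math.} 13 (1974), 284--322; II, \emph{Adv. Math.} 21 (1976), 1--29.
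\bibitem{WXZ} X.-B. Wu, S.-X. Xu and Y.-Q. Zhao, Gaussian unitary ensemble with boundary spectrum singularity and $\sigma$-form of the Painlev\'e II equation, arXiv:1706.03174.
\end{thebibliography}

\end{document}
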